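\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\ot}{\otimes}
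\newcommand{\co}{\colon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Diag}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Eigenmaps for the full twist in good characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Jensen conjectured that the full twist in the Hecke category of characteristic $p$ has an eigenmap for every $p$-cell, and proved this in type $C_2$ for $p=2$. We decide the conjecture for all Weyl groups and all good primes: a cell has an eigenmap if and only if it is not one of the three exceptional cells of $E_7$ and $E_8$. In particular, the conjecture holds in every classical type in odd characteristic. The eigenmaps are defined over $\Z_p$, by one construction for all types. At bad primes we obtain partial results, including an infinite family of $2$-cells, type $G_2$ for $p=3$, and a short proof in type $C_2$.
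\end{abstract}

\maketitle
\tableofcontents

\section{New results about eigenmaps}\label{sec:intro}

Elias and Jensen \cite{EJ} proposed that the categorical full twist detects $p$-cells, in the sense that each $p$-cell comes with an eigenmap. They confirmed this for the group $C_2$ and the prime $2$ by a long diagrammatic calculation. In this paper we decide their conjecture for every Weyl group and every good prime. We also treat some cells at bad primes.

This first section states the results and explains the construction behind them. We assume some familiarity with cells and with the diagrammatic Hecke category, at the level of \cite{EMTW}.

\subsection{Action of the full twist on cells}

Let $W$ be an irreducible Weyl group with a fixed Cartan matrix. Let $w_0$ be its longest element and $N=\ell(w_0)$. Write $\{b_w\}$ for the Kazhdan--Lusztig (KL) basis of the Hecke algebra $\HB$. Cells are two-sided unless we say otherwise, and $\{w_0\}$ is the lowest one. For a KL cell $\la$, Lusztig's $\ab$-function gives the integers
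\[ \cb(\la)=\ab(w_0\la),\qquad \xb(\la)=\cb(\la)-\ab(\la). \]
By a theorem of Mathas \cite{Mat}, the full twist in $\HB$ acts on the subquotient attached to $\la$ by $v^{2\xb(\la)}$.

Now consider the Hecke category over a field of characteristic $p$, for any realization which has the given Cartan matrix and satisfies Demazure surjectivity. Its indecomposable objects $C_w$ categorify the $p$-canonical basis $\{c_w\}$. This basis defines a preorder $\le_p$ and $p$-cells. For a $p$-cell $\nu$, let $\IC^p_{<\nu}$ be the monoidal ideal of the strictly lower $p$-cells.

Let $\HT$ be the Rouquier complex of $w_0$ and let $\FT=\HT\ot\HT$. As in \cite{EJ}, $(n)$ is the grading shift and $[n]$ moves a complex $n$ steps to the \emph{right}. Each $p$-cell $\nu$ determines integers $\xb^p(\nu)$ and $\cb^p(\nu)$ such that
\begin{equation}\label{eq:triangular}
\FT\ot C_w\simeq C_w(2\xb^p(\nu))[2\cb^p(\nu)]\quad\text{modulo }\IC^p_{<\nu},\qquad w\in\nu.
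\end{equation}
In \cite{EJ} this follows from a separate conjecture. We prove \eqref{eq:triangular} in Proposition~\ref{prop:triangular}, so nothing below is conditional.

\begin{defn}
A \emph{$\nu$-eigenmap} is a chain map $\al\co\one(2\xb^p(\nu))[2\cb^p(\nu)]\to\FT$ such that $\al\ot C_w$ is a homotopy equivalence modulo $\IC^p_{<\nu}$ for every $w\in\nu$.
\end{defn}

\begin{conj}[Elias--Jensen]\label{conj:main}
Every $p$-cell has an eigenmap.
\end{conj}

\begin{ex}\label{ex:C2}
In type $C_2$, with $\al_s$ short and $\al_t$ long, the KL cells are $\{w_0\}<\la_{\mathrm{big}}<\{1\}$. For $p=2$ the middle one splits, and the $p$-cells are
\[ \{w_0\}<\la_{\mathrm{big}}\setminus\{s\}<\{s\}<\{1\}. \]
The main theorem of \cite{EJ} gives eigenmaps for these four cells. In type $G_2$ with $p=3$ the cells have the same description \cite[Appendix]{EJ}.
\end{ex}

\subsection{Diagonalizing the full twist: good primes}

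Every prime is \emph{good} in type $A$. The good primes are $p\ge3$ in types $B$, $C$, $D$, they are $p\ge5$ in types $G_2$, $F_4$, $E_6$, $E_7$, and $p\ge7$ in type $E_8$. Three KL cells are called \emph{exceptional}: the cell of $E_7$ carrying the representations of dimension $512$, and the two cells of $E_8$ carrying those of dimension $4096$. Here is our main theorem.

\begin{thm}\label{thm:main}
Let $p$ be a good prime for $W$. Then the $p$-cells are the KL cells, with $\xb^p=\xb$ and $\cb^p=\cb$, and a cell has an eigenmap in characteristic $p$ if and only if it is not exceptional.

Consequently, Conjecture~\ref{conj:main} holds at every good prime in types $A_n$, $B_n$, $C_n$, $D_n$, $G_2$, $F_4$ and $E_6$, and fails at every good prime in types $E_7$ and $E_8$.
\end{thm}

The prime is not assumed to be large compared with the rank. For instance, the theorem covers $p=3$ in type $D_n$ for all $n$, where the $p$-canonical basis is unknown.

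\begin{cor}
Let $p$ be good and let $W$ have type other than $E_7$ and $E_8$. List the cells as $\nu_1,\dots,\nu_m$, with lower cells first, and choose eigenmaps $\al_{\nu_i}$. Then
\[ \Cone(\al_{\nu_1})\ot\cdots\ot\Cone(\al_{\nu_m})\simeq0. \]
\end{cor}

\begin{proof}
Up to homotopy, tensoring with $\Cone(\al_{\nu_i})$ sends a bounded complex built from the cells $\nu_1,\dots,\nu_i$ to one built from $\nu_1,\dots,\nu_{i-1}$.
\end{proof}

\subsection{Diagonalizing the full twist: bad primes}

At a bad prime there can be $p$-cells which are not KL cells, such as $\{s\}$ in Example~\ref{ex:C2}. Our results here are partial.

\begin{thm}\label{thm:bad}
\leavevmode
\begin{enumerate}
\item Let $W$ have type $B_n$, $C_n$ or $F_4$ with $p=2$, or type $G_2$ with $p=3$. Let $W_J$ be the parabolic subgroup of the short simple roots. Every KL cell of $W_J$ is a $p$-cell of $W$, and has an eigenmap.
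\item Conjecture~\ref{conj:main} holds in type $C_2$ for $p=2$ and in type $G_2$ for $p=3$.
\item Conjecture~\ref{conj:main} fails in types $E_7$ and $E_8$ for every odd prime.
\end{enumerate}
\end{thm}

In type $C_n$, part (1) gives one $2$-cell for each partition of $n$. Part (2) recovers the main theorem of \cite{EJ} without computing the full twist.

\begin{rmk}
For odd $p$, the conjecture is now decided except in types $F_4$ and $E_6$ with $p=3$. We do not decide those two cases, nor the case $p=2$ outside types $A_n$ and $C_2$.
\end{rmk}

\subsection{Where the eigenmaps come from}

Let $V$ be the realization. To polynomials $f\in\Sym^aV$ and $g\in\Sym^cV^*$ we attach a chain map
\[ \al_{f,g}\co\FT^{-1}\to\one(2a-2c)[-2c], \]
defined over $\Z_p$. It should be thought of as a lift of the alternating polynomial
\begin{equation}\label{eq:alt}
\sum_{w\in W}(-1)^{\ell(w)}\,w(f)\ot w(g).
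\end{equation}
The map passes through a trace of the Hecke category. On this trace $f$ acts by multiplication and $g$ acts by cohomology operators.

Take $a=\ab(\la)$ and $c=\cb(\la)$. We show that if $\al_{f,g}$ is not invertible on the cell $\la$, then the part of \eqref{eq:alt} belonging to $\la$ is divisible by $p$. This turns the problem into a question about lattices over $\Z_pW$. At a good prime we can answer it, because $W$ has a parabolic subgroup of type $A$ and of index prime to $p$.

\subsection{Outline and earlier work}

Eigenmaps were introduced by Elias and Hogancamp \cite{EH1}, who constructed them in type $A$ in characteristic zero \cite{EH2}. The dihedral case in characteristic zero is announced in \cite{EJ}, and Cataltepe \cite{Cat} has taken steps towards type $B$. As for cells, Jensen \cite{Jen} proved that $p$-cells and KL cells agree in type $A$, and that KL cells are unions of $p$-cells in types $B$ and $C$ for odd $p$. Miemietz, Roth and Tubbenhauer \cite{MRT} studied the subregular and submaximal $p$-cells.

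Our construction borrows several ideas. The use of curved complexes, and the link between the full twist and alternating polynomials in type $A$, are due to Gorsky and Hogancamp \cite{GH}. The cohomology operators are those of Shamash and Eisenbud \cite{Eis}. The map from $\FT^{-1}$ to the trace is modelled on the integral of a finite tensor category, see \cite{Shi}. Other sources are credited where they are used.

In \S\ref{sec:setup} we collect background and prove \eqref{eq:triangular}. In \S\ref{sec:cells} we identify the $p$-cells at good primes. The maps $\al_{f,g}$ are built in \S\ref{sec:construct}, which is independent of \S\ref{sec:cells}. We prove Theorem~\ref{thm:main} and Theorem~\ref{thm:bad}(3) in \S\ref{sec:results}, and the rest of Theorem~\ref{thm:bad} in \S\ref{sec:bad}.

\section{The Hecke category over $\Z_p$}\label{sec:setup}

\subsection{Setup and notation}

\begin{notation}
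Put $\OO=\Z_p$ and $\KK=\mathbb{Q}_p$. Let $V$ be a realization over $\OO$, satisfying Demazure surjectivity, whose simple roots are linearly independent modulo $p$. Put $R=\Sym V$ and $S=\Sym V^*$, and write $R^j$, $S^j$ for the $j$-th symmetric powers. As usual $R^j$ has degree $2j$. We use the sign-twisted action
\[ w*f=(-1)^{\ell(w)}w(f) \]
of $W$ on both $R$ and $S$.

Let $\HC$ be the Hecke category over $\OO$. We write $\Hom$ for morphisms of all degrees and $\Hom^0$ for those of degree zero. Summands are considered up to grading shift. A \emph{module} is a graded linear contravariant functor from $\HC$ to graded $\OO$-modules. We identify an object with the projective module it represents, so that a complex in $\HC$ has cohomology modules.
\end{notation}

We use the following standard facts. For (H1)--(H4) see \cite{EW2,EW3,JW,EMTW}.

\begin{enumerate}[label=(H\arabic*)]
\item Morphism spaces are free of finite rank over $R$, on either side, and commute with base change. The category $\HC$ is Krull--Schmidt. Its indecomposables, also denoted $C_w$, stay indecomposable over any field of characteristic $p$. Over $\KK$ the indecomposables $B_w$ categorify the KL basis and satisfy $\End^0(B_w)=\KK$. Over $\KK$, $C_w$ is the sum of $B_w$ and shifts of objects $B_z$ with $\ell(z)<\ell(w)$. If $w$ is the longest element of a parabolic subgroup then $c_w=b_w$. If $C_z$ is a summand of some $B_s\ot X$, then $B_s\ot C_z\cong C_z(1)\oplus C_z(-1)$.

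\item Rotating diagrams gives two-sided duals $X^\vee$, with $C_w^\vee\cong C_{w^{-1}}$. Flipping them upside down gives a contravariant monoidal duality $\DD$, with $\DD C_w\cong C_w$ and $\DD\HT\simeq\HT^{-1}$.

\item Let $Q$ be the fraction field of $R$. Over $Q$, an object $X$ becomes a sum $\bigoplus_wX_w\ot_QQ_w$ of invertible objects $Q_w$, and $Q\ot_R\Hom(X,X')=\bigoplus_w\Hom_Q(X_w,X'_w)$. On $Q_w$, right multiplication by $f\in R$ equals left multiplication by $w(f)$. The Rouquier complex of a braid with image $w$ becomes $Q_w$.

\item Let $M_w(X)$ and $M'_w(X')$ be the quotients of $\Hom(X,C_w)$ and $\Hom(C_w,X')$ by the maps factoring through objects $C_z$ with $z$ strictly below $w$ in the Bruhat order. They are free over $R$. By the double leaves theorem, $\Hom(X,X')$ has a functorial filtration with subquotients $M_w(X)\ot_RM'_w(X')$, one for each $w$.

\item Let $\Delta_w$ be the Rouquier complex of the positive lift of $w$, and $\nabla_w=\DD\Delta_w$. For $X\in\HC$, the complex $\Hom(X\ot\Delta_z,\nabla_w)$ has cohomology only in degree $0$, where it is free over $R$. For $X=\one$ this is the Rouquier formula \cite{LW,ARV}. The general case follows because $B_s\ot\Delta_z$ is an extension of grading shifts of $\Delta_z$ and $\Delta_{sz}$.

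\item There are isomorphisms $\HT\ot X\simeq\Phi(X)\ot\HT$ and $\FT\ot X\simeq X\ot\FT$, natural in $X\in K^b(\HC)$ and compatible with tensor products. The monoidal autoequivalence $\Phi$ is a diagram automorphism composed with a sign twist, and acts on $V$ by $w_0$ \cite{EH3}.
\end{enumerate}

Since $C_w$ is a summand of $C_w\ot C_w^\vee\ot C_w$, the elements $w$ and $w^{-1}$ lie in the same $p$-cell. Also, $\nabla_w$ is a projective resolution of $M_w$. Indeed, by (H5) it resolves an $R$-free module, and the evident surjection from this module to $M_w$ is an isomorphism over $Q$. Dually, $\Hom(\Delta_w,-)$ resolves $M'_w$.

For $\psi\in\End(X)$ define
\[ \ch(\psi)=\sum_w\tr(\psi|X_w)\,w\in QW. \]
We view $b_z$ as an element of the group ring by setting $v=1$, so that $\ch(\id_{B_z})=b_z$.

\begin{lemma}\label{lem:ch}
If $\psi$ has degree $0$ and factors through $Y$, then $\ch(\psi)$ is a $\KK$-linear combination of those $b_z$ for which $B_z$ is a summand of $Y$ over $\KK$. For any $\psi$, closing $\psi$ to the right into a loop, with $f\in R$ inside, gives the polynomial $\ch(\psi)*f$.
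\end{lemma}

\begin{proof}
The first statement holds because $\ch$ is a trace which kills nilpotent maps, and $\End^0(B_z)=\KK$. For the second, note that the empty loop is additive and multiplicative in its label. It vanishes for $B_s=Q_1\oplus Q_s$, so it equals $(-1)^{\ell(w)}$ for $Q_w$. Now apply (H3).
\end{proof}

The next lemma lets us choose the realization.

\begin{lemma}\label{lem:real}
Let $V_1\to V_2$ be a map of realizations over a field. If $\nu$ has an eigenmap for $V_1$, then it has one for $V_2$. The converse holds if the map is injective. In particular, an eigenmap for $V\ot\FF_p$ gives one for every realization in characteristic $p$.
\end{lemma}

\begin{proof}
The first statement is base change. If $V_1\subset V_2$, choose a homogeneous basis $r_0=1,r_1,\dots$ of $\Sym V_2$ over $\Sym V_1$, and write an eigenmap as $\sum r_i\al_i$ with chain maps $\al_i$ defined for $V_1$. Multiples of polynomials of positive degree lie in the radical of the category. Hence $\al_0$ is an eigenmap. For the last statement, extend scalars and glue $V\ot\FF_p$ to the given realization along the simple roots. The given realization embeds in the result.
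\end{proof}

\subsection{Kazhdan--Lusztig cells}

We say that a KL cell $\la$ \emph{occurs} in $X\in\HC$ if, over $\KK$, $X$ has a summand $B_z$ with $z\in\la$. Let $I_{\le\la}$ and $I_{<\la}$ be the cell ideals of $\OO W$. Let $\mathcal F_\la$ be the set of irreducible constituents of $(I_{\le\la}/I_{<\la})\ot\KK$. Write $h_{z,w}$ for the KL polynomials in Soergel's normalization.

\begin{enumerate}[label=(K\arabic*)]
\item If $\mu<\la$ then $\ab(\mu)>\ab(\la)$ and $\cb(\mu)<\cb(\la)$. The lowest exponent of $h_{1,z}$ is at least $\ab(z)$, with equality for some $z$ in each cell \cite{L2}. So a map $\one\to\one$ of degree less than $2\ab(z)$ which factors through $B_z$ is zero.

\item In the group ring, $w=\sum_z(-1)^{\ell(w)+\ell(z)}h_{w_0w,w_0z}(1)\,b_z$. Over $\KK$, the multiplicity of $B_z$ in homological degree $-i$ of the minimal complex of $\HT^{-1}$ is the coefficient of $v^i$ in $h_{1,w_0z}$ \cite[\S6]{EW1}.

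\item The sets $\mathcal F_\la$ partition the irreducible representations of $W$, and $\mathcal F_{w_0\la}=\mathcal F_\la\ot\sgn$. No member of $\mathcal F_\la$ appears in $R^j\ot\KK\cong S^j\ot\KK$ for $j<\cb(\la)$. For $j=\cb(\la)$ exactly one appears, the special representation $E_\la$, and it has multiplicity one. If $\la$ is not exceptional then $E_{w_0\la}=E_\la\ot\sgn$ \cite[Chapters 4, 5]{L1}. In particular $b_z*R^j=0$ whenever $j<\ab(z)$.

\item Let $p$ be good, and let $\OO_v$ be the localization of $\OO[v^{\pm1}]$ at the prime ideal $(p)$. The Schur elements are units in $\OO_v$, so $\HB\ot\OO_v$ is a product of matrix rings over $\OO_v$ \cite{GP}. By Geck's cellularity theorem \cite{G1}, there is an isomorphism of $\OO W$-bimodules
\[ I_{\le\la}/I_{<\la}\cong\bigoplus_{E\in\mathcal F_\la}E_\OO\ot_\OO E'_\OO, \]
where $E_\OO$ is a lattice in $E$ and $E'_\OO$ is a lattice in the corresponding right module.
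\end{enumerate}

\subsection{Action of the half twist on a $p$-cell}

In this subsection $p$ is arbitrary. We begin with two general facts about cells, due to Kildetoft--Mazorchuk \cite{KM} and Mazorchuk--Miemietz \cite{MM}, and include the short proofs.

Work over a field, and let $L_z$ be the simple quotient of $C_z$. Objects act on modules by the exact functors $X\ot M\ot Y=M(X^\vee\ot-\ot Y^\vee)$.

\begin{lemma}\label{lem:simples}
If $z$ and $z'$ lie in the same $p$-cell $\nu$, then they are joined by a chain of left and right cell equivalences, and $L_{z'}$ is a quotient of some $X\ot L_z\ot Y$.
\end{lemma}

\begin{proof}
Put $h=\sum_wc_w\in\mathbb RW$. On the subquotient with basis $\{c_w\}_{w\in\nu}$, the operator $m\mapsto hmh$ has strictly positive entries. Left multiplication by $h$ commutes with it, so by Perron--Frobenius it has strictly positive left and right eigenvectors. A nonnegative matrix with this property is a direct sum of irreducible ones. Hence distinct left cells in $\nu$ are incomparable. The same holds for right cells, and the first claim follows.

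By symmetry we may now assume that $z$ and $z'$ lie in one left cell $\Gamma$. Let $\bar C_w$ be the finite dimensional module obtained from $C_w$ by killing the right action of $V$. Then $C_w\ot\bar C_1=\bar C_w$. Choose a minimal submodule $M\subset\bar C_1$ with $C_w\ot(\bar C_1/M)=0$; this condition is the same for all $w\in\Gamma$. Let $L$ be a simple quotient of $M$. By minimality $C_w\ot L$ is a nonzero quotient of $\bar C_w$, so it surjects onto $L_w$, for all $w\in\Gamma$.

The duality induced by $\DD$ fixes simple modules up to shift. So, up to shift, $L_z$ embeds in $C_z\ot L$, and by adjunction $C_z^\vee\ot L_z$ surjects onto $L$. Thus $C_{z'}\ot C_z^\vee\ot L_z$ surjects onto $L_{z'}$.
\end{proof}

\begin{prop}\label{prop:triangular}
For each $p$-cell $\nu$ there are integers $\cb^p(\nu)$ and $\xb^p(\nu)$ such that, modulo $\IC^p_{<\nu}$ and for all $w\in\nu$, the complex $\HT\ot C_w$ is concentrated in degree $\cb^p(\nu)$ and \eqref{eq:triangular} holds. This is true over $\OO$ and over fields of characteristic $p$. The analogous statement holds for KL cells over $\KK$.
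\end{prop}

\begin{proof}
Minimal complexes stay minimal modulo $p$, so we may work over a field. Let $K$ be the minimal complex of $\HT\ot\bigoplus_{w\in\nu}C_w$ modulo $\IC^p_{<\nu}$. Let $m\le n$ be its lowest and highest nonzero degrees.

The summands of $K^n$ correspond to the simple quotients of $H^n(K)$. By (H6), any $X\ot K\ot Y$ is homotopy equivalent to a summand of a sum of grading shifts of $K$. So Lemma~\ref{lem:simples} shows that every $C_z$ with $z\in\nu$ is a summand of $K^n$. In particular $K^m$ and $K^n$ have a common summand. Its identity map defines a chain endomorphism of $K$ of homological degree $n-m$, which is not nulhomotopic because $K$ is minimal. Since $\HT$ is invertible, this forces $m=n$.

Invertibility also gives $\HT\ot C_w\simeq C_{w'}(k)[n]$ for some $w'$ and $k$. Applying $\DD$ gives $\HT\ot C_{w'}\simeq C_w(k)[n]$. Hence $\FT\ot C_w\simeq C_w(2k)[2n]$. By (H6) the same formula holds for $X\ot C_w\ot Y$, and by Krull--Schmidt it holds for each of its summands. So $k$ does not depend on $w$.
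\end{proof}

\begin{notation}
From now on $T$ is the minimal complex of $\FT^{-1}$ over $\OO$. Tensoring with $\FT$ identifies $\nu$-eigenmaps with chain maps $\al\co T\to\one(-2\xb^p(\nu))[-2\cb^p(\nu)]$ such that $\al\ot C_w$ is invertible modulo $\IC^p_{<\nu}$ for all $w\in\nu$. We call these eigenmaps too.
\end{notation}

\begin{lemma}\label{lem:first}
Let $i$ be the least integer such that $T^{-i}$ has a summand $C_z$ with $z\ge_p\nu$. Then $i=2\cb^p(z)$ for every such summand.
\end{lemma}

\begin{proof}
Take the quotient by all $p$-cells which are not $\ge_pz$. There $T$ vanishes in degrees above $-i$. So the inclusion $C_z[-i]\to T$ is a chain map, and it is not nulhomotopic by minimality. By adjunction $T\ot C_{z^{-1}}$ receives a nonzero map from $\one[-i]$. But $T\ot C_{z^{-1}}$ is concentrated in degree $-2\cb^p(z)$.
\end{proof}

The same argument applies to $\HT^{-1}$ over $\KK$. With (K1) and (K2), it shows that the homological shift attached to a KL cell $\la$ by Proposition~\ref{prop:triangular} is $\cb(\la)$. The grading shift is $\xb(\la)$ by Mathas' theorem.

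\begin{lemma}\label{lem:connected}
Consider a quotient of the Hecke category by a monoidal ideal, in which the objects $C_w$, $w\in\nu$, are nonzero. Join $w,z\in\nu$ when $\Hom(C_w,C_z)\neq0$ in this quotient. The resulting graph is connected. The same holds for KL cells over $\KK$.
\end{lemma}

\begin{proof}
By symmetry it is enough to join $w$ to $z$ when $C_z$ is a summand of $B_s\ot C_w$. Then $\Hom(C_w,B_s\ot C_z)=\Hom(B_s\ot C_w,C_z)\ne0$, and $B_s\ot C_z$ is a sum of shifts of $C_z$.
\end{proof}

\section{Cells at good primes}\label{sec:cells}

In this section $p$ is good. We prove the following in three steps.

\begin{prop}\label{prop:cells}
The preorders $\le_p$ and $\le$ agree, and $\cb^p=\cb$, $\xb^p=\xb$. If $w\in\la$, then only cells $\mu\le\la$ occur in $C_w$.
\end{prop}

\subsection{A twisted trace}

For $Y\in\HC$ define
\begin{equation}\label{eq:Trv}
\Tr_v(Y)=\bigoplus_X\Hom^0(Y\ot X,X)\Big/\big\langle\,\psi\circ b-b\circ(\id_Y\ot\psi)\,\big\rangle,
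\end{equation}
where $b\co Y\ot X'\to X$ and $\psi\co X\to X'$ have degree $0$. This is a morphism space in a twisted horizontal trace, as in \cite{BPW}. The operations $b\mapsto b\ot\id_Z$ make it a right $\HB$-module, with $v$ acting by the grading shift. It is finitely generated over $\OO[v^{\pm1}]$, and its formation commutes with base change.

Now let $k$ be $\FF_p$ or $\KK$, and work over $k$. For $\psi\in\End^0(X)$, let $[\psi]\in\HB\ot k$ be the sum of the classes of the indecomposable objects, each weighted by the trace of $\psi$ on its multiplicity space in $X$. Decomposing $X$ into generalized eigenspaces, after extending $k$, shows that $[\psi\ot\id_Z]=[\psi][Z]$. It also shows that the graded trace of $\psi$ on $\Hom(\one,X)\ot_Rk$ is a linear function of $[\psi]$.

Any degree $0$ map $m'\co Z\to Z\ot Y$ therefore gives an $\HB$-linear map
\[ \chi_{m'}\co\Tr_v(Y)\to\HB\ot k,\qquad b\mapsto[(\id_Z\ot b)\circ(m'\ot\id_X)]. \]
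Its values are combinations of classes of objects in the ideal generated by $Y$. The next lemma is a case of the nondegeneracy of the pairing on Hochschild homology \cite{Shk,Pol}.

\begin{lemma}\label{lem:pairing}
After tensoring with $k(v)$, the maps $\chi_{m'}$ are jointly injective.
\end{lemma}

\begin{proof}
Let $P$ be the sum of the self-dual indecomposable objects. Put
\[ A=\End(P)\ot_Rk(v),\qquad M=\Hom(P,Y\ot P)\ot_Rk(v), \]
using the right action of $R$ and letting $V$ act by zero on $k(v)$. By (H4) the algebra $A$ is split quasi-hereditary, so every $A$-bimodule has a finite projective resolution. The space $M$ is a projective right $A$-module. We make it a bimodule by $\varphi\cdot m=v^{-\deg\varphi}(\id_Y\ot\varphi)\circ m$.

For any bimodule $M'$, let $M'^\dagger$ be the bimodule of right $A$-linear maps $M'\to A$. Taking $\psi$ in \eqref{eq:Trv} to be right multiplication by $x\in V$ shows that right multiples of $x$ are killed by $1-v^2$. It follows that $\Tr_v(Y)\ot k(v)$ is the degree zero part of $\HH_0(A,M^\dagger)$.

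The formula $(b,m)\mapsto\tr\big(A\ni\varphi\mapsto b(\varphi\cdot m)\big)$ defines a natural map
\begin{equation}\label{eq:pairing}
\HH_0(A,M'^\dagger)\to\HH_0(A,M')^*.
\end{equation}
For $M'=A\ot A$ we have $M'^\dagger=A\ot A^*$. This has no higher Hochschild homology, and \eqref{eq:pairing} is the identity of $A^*$.

Choose a finite resolution $M_\bullet\to M$ by finitely generated projective bimodules. It splits as a complex of right modules, so
\[ 0\to M^\dagger\to M_0^\dagger\to\cdots\to M_n^\dagger\to0 \]
is exact. By descending induction, none of the images in this sequence has higher Hochschild homology. Hence $\HH_0(A,M^\dagger)$ embeds in $\HH_0(A,M_0^\dagger)=\HH_0(A,M_0)^*$. By naturality, \eqref{eq:pairing} is injective for $M$.

Finally, let $m'\co P^\vee\to P^\vee\ot Y$ correspond to $m$ by adjunction. Under $\End(P)=\Hom(\one,P^\vee\ot P)$, the trace defining \eqref{eq:pairing} is the graded trace of $(\id\ot b)\circ(m'\ot\id)$. So it is a linear function of $\chi_{m'}(b)$.
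\end{proof}

\subsection{The cells agree}

\begin{lemma}\label{lem:ideals}
Let $\Sigma\subset W$ be a lower set for $\le_p$. Let $\Omega$ be the union of the KL cells which occur in some $C_w$ with $w\in\Sigma$. Then $\Omega=\Sigma$.
\end{lemma}

\begin{proof}
Clearly $\Omega\supset\Sigma$, and $\Omega$ is a lower set for $\le$. Let $e$ be a central primitive idempotent of $\HB\ot\OO_v$ with $b_ze\ne0$ for some $z\in\Omega$. The dimensions of the blocks of this kind add up to $|\Omega|$.

Choose $w\in\Sigma$ such that $B_z$ is a summand of $C_w$, and put $Y=C_w\ot C_w^\vee$. Over $\KK$, take $m'\co\one\to Y$ to be the cup, and let $b\co Y\ot B_z\to B_z$ be induced by the cap. Then $\chi_{m'}(b)=b_z$. So $(\Tr_v(Y)\ot\OO_v)e\ne0$. By Nakayama's lemma this module is nonzero modulo $p$.

By Lemma~\ref{lem:pairing}, $e$ does not kill the ideal of $\HB\ot\FF_p(v)$ spanned by $\{c_w\}_{w\in\Sigma}$. By (K4), this ideal contains the whole block of $e$. Hence $|\Sigma|\ge|\Omega|$.
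\end{proof}

So each $p$-cell $\nu$ is a union of KL cells, and $z\le w$ implies $z\le_pw$. Extending scalars in Proposition~\ref{prop:triangular} shows that $\cb(\la)=\cb^p(\nu)$ and $\xb(\la)=\xb^p(\nu)$ for each KL cell $\la\subset\nu$. By (K1) these KL cells are pairwise incomparable. Therefore the subquotient of $\mathbb RW$ attached to $\nu$ is the direct sum of the subquotients attached to them.

Consider the Perron--Frobenius eigenvector of $m\mapsto hmh$, as in the proof of Lemma~\ref{lem:simples}. It has a nonzero component in each summand, since $c_w$ is a nonnegative combination of KL basis elements. Each component is an eigenvector with the same eigenvalue. This eigenvalue is simple, so there is only one summand. Thus the $p$-cells are the KL cells.

\subsection{The orders agree}

By Lemma~\ref{lem:ideals}, it remains to prove
\begin{equation}\label{eq:order}
\mu\le_p\la\quad\Longrightarrow\quad\mu\le\la.
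\end{equation}
This is clear if $\mu$ and $\la$ are comparable for $\le$. It also holds for all $\mu$ as soon as only cells $\le\la$ occur in $C_w$, for a single $w\in\la$. So it holds if $\la$ contains the longest element of a parabolic subgroup, which settles type $A$. By induction on the rank, it holds if $\la$ meets a proper standard parabolic subgroup.

\emph{Types $B$, $C$, $D$.} Fix a large number of entries for Lusztig's symbols. Let $Z(\la)$ be the weakly decreasing sequence of entries in the symbols of the family $\mathcal F_\la\ot\sgn$. We use three facts from \cite[Chapter 22]{L2} and \cite{G2,GI,GJ}.
\begin{itemize}
\item The sequence $Z(\la)$ determines $\la$, unless the type is $D$ and every entry appears twice. In that case it belongs to two cells, exchanged by the diagram automorphism.
\item We have $\mu<\la$ if and only if $Z(\la)$ strictly dominates $Z(\mu)$.
\item Let $\rho$ be a partition, $W_\rho$ the product of the symmetric groups of its columns, and $w_\rho$ the longest element of $W_\rho$. View $W\times W_\rho$ as a parabolic subgroup of the group $W'$ of the same type as $W$ and of rank $|\rho|$ larger. For $w\in\la$, the cell of $ww_\rho$ has sequence $Z(\la)+\rho$. This includes the case where $W$ has rank zero, whose sequence we call $Z_0$.
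\end{itemize}
Suppose $\mu\le_p\la$. If $Z(\mu)=Z(\la)$, then $\mu=\la$, since otherwise the diagram automorphism would reverse a strict inequality. So assume $Z(\mu)\ne Z(\la)$.

Choose $\rho$ with gaps between its parts so large that $Z(\la)+\rho=Z_0+\rho'$ for a partition $\rho'$, and that the first entry is not repeated. Let $\mu'$ and $\la'$ be the cells of $W'$ containing $\mu w_\rho$ and $\la w_\rho$. Then $\mu'\le_p\la'$, and $\la'$ contains $w_{\rho'}$. Hence $\mu'\le\la'$. So $Z(\la)+\rho$ dominates $Z(\mu)+\rho$, and therefore $\mu<\la$.

\emph{Exceptional types.} Label cells by special nilpotent orbits, with $\{w_0\}$ labelled by the zero orbit. The cell order is the closure order, and a cell meets a standard parabolic subgroup if its orbit is induced from a special orbit of the corresponding Levi subalgebra \cite{BV,G2}. By the tables in \cite{dGE}, the nonzero special orbits which are not induced in this way from a proper Levi subalgebra are the following.
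\[
\begin{array}{c|l}
F_4&\tilde A_1,\ A_1+\tilde A_1\\
E_6&A_1\\
E_7&A_1,\ 2A_1,\ A_2+2A_1\\
E_8&A_1,\ 2A_1,\ A_2+A_1,\ A_2+2A_1,\ D_4(a_1)+A_1
\end{array}
\]
By the closure diagrams in \cite[\S13.4]{Car}, each of these is comparable with every special orbit, with one exception: in type $E_8$, $\la=D_4(a_1)+A_1$ is incomparable with $\mu=D_4$. In that case the Richardson orbit $A_4$ lies above $\la$ and not above $\mu$. Applying \eqref{eq:order} to $A_4$ shows that $\mu\not\le_p\la$. This completes the proof of Proposition~\ref{prop:cells}.

\section{The candidate eigenmaps}\label{sec:construct}

In this section $p$ is arbitrary. Fix a basis $x_1,\dots,x_r$ of $V$ with dual basis $y_1,\dots,y_r$. We give each $y_i$ homological degree $2$ and internal degree $-2$.

\subsection{Curved complexes}

Let $\phi_1,\dots,\phi_n$ be central elements of degree $2$ in a graded additive category, and let $u_1,\dots,u_n$ be variables with the same bidegree as the $y_i$. A \emph{curved lift} of a complex $(K,d)$ is a power series $\delta=\sum_\beta\delta_\beta u^\beta$ of homological degree $1$ and internal degree $0$, with $\delta_0=d$ and $\delta^2=\sum\phi_iu_i$. The following is essentially \cite[Theorem 7.1]{Eis}.

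\begin{lemma}\label{lem:lift}
A projective resolution of a module killed by all $\phi_i$ has a curved lift. If $K$ and $K'$ are projective resolutions with curved lifts, then any chain map $K\to K'$ is the constant term of a homogeneous power series which intertwines the lifts.
\end{lemma}

\begin{proof}
For the linear terms of $\delta$, choose nulhomotopies of the $\phi_i$. All other terms, in both statements, are found by induction on $|\beta|$. At each step the obstruction is a cycle of negative homological degree in the complex of maps between two resolutions, so it is a boundary.
\end{proof}

For complexes in $\HC$, we always take $\phi_i$ to be left minus right multiplication by $x_i$, and $u_i=y_i$. The object $\one$ has the curved lift $\delta=0$.

\subsection{The trace module}

Define a module $\Tr$ by formula \eqref{eq:Trv}, but now allowing morphisms of all degrees. Then $\ch$ is defined on $\Tr(\one)$. For $f\in R$, closing the strand $X$ to the right with $f$ inside gives a map of modules
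\[ \varepsilon_f\co\Tr\to\one. \]
By Lemma~\ref{lem:ch}, we have $\varepsilon_f(\psi)=\ch(\psi)*f$ for $\psi\in\Tr(\one)$.

We now resolve $\Tr$. Let $\EC$ be the graded additive category generated by pairs $(X,X')$ of objects of $\HC$, with
\[ \Hom_\EC((X,X'),(Y,Y'))=\Hom(X,Y)\ot_\OO\Hom(Y',X'). \]
For $x\in V$, let $\phi^l(x)$ be the central element $x\ot1-1\ot x$ of $\EC$ formed with left multiplication. Let $\phi^r(x)$ be the one formed with right multiplication. Both kill the diagonal $\EC$-module $\Diag(X,X')=\Hom(X,X')$.

The functor
\[ \mathsf m\co\EC\to\HC,\qquad (X,X')\mapsto X\ot X'^\vee \]
kills $\phi^r$ and sends $\phi^l(x_i)$ to $\phi_i$. Its right exact extension to modules sends $\Diag$ to $\Tr$.

Let $G$ be a resolution of $\Diag$ by objects of $\EC$. Introduce a second set of variables $y'_i$, and choose a curved lift
\[ \delta=d+\sum_i\theta_iy_i-\sum_i\theta'_iy'_i+\cdots,\qquad \delta^2=\sum_i\phi^l(x_i)y_i-\sum_i\phi^r(x_i)y'_i. \]
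Let $S^\star$ be the graded dual of $\OO[y']$, on which the $y'_i$ act by contraction. Put
\[ \LL=\mathsf m(G)\ot S^\star. \]
With the differential $\delta|_{y=0}$, this is a complex in $\HC$ in nonpositive degrees, and $\delta$ is a curved lift of it. Each $g\in S$ acts on $\LL$ by the operator $g(y')$, which commutes with $\delta$.

\begin{lemma}\label{lem:resolve}
The complex $\LL$ is a resolution of $\Tr$. The module $\Tr$ is free over $R$, and over $Q$ it vanishes on $Q_w$ for $w\ne1$.
\end{lemma}

\begin{proof}
Let $\bar\EC=\EC/(\phi^r)$, and let $\bar G$ be the image of $G$ in $\bar\EC$. Evaluated at any object, $G$ is a free resolution over $R\ot R$, in which the $\phi^r(x_i)$ form a regular sequence. By the Shamash construction \cite[Theorem 7.2]{Eis}, $\bar G\ot S^\star$ is a projective resolution of $\Diag$ over $\bar\EC$. So $\LL$ computes the left derived functor of $\mathsf m\co\bar\EC\to\HC$ on $\Diag$.

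By (H4), $\Diag$ is filtered by the modules $M_w\ot_RM'_w$. Over $\bar\EC$ such a module is resolved by $(\nabla_w,\Delta_w)$, which $\mathsf m$ sends to $\nabla_w\ot\Delta_w^{-1}$. By (H5), the complex $\Hom(Y,\nabla_w\ot\Delta_w^{-1})\simeq\Hom(Y\ot\Delta_w,\nabla_w)$ has $R$-free cohomology concentrated in degree $0$. Over $Q$, $\nabla_w\ot\Delta_w^{-1}$ becomes $Q_1$. The lemma follows.
\end{proof}

Let $q\co\LL\to\Tr$ be the augmentation, extended linearly in $y$. For degree reasons $q\delta=0$. The curvature vanishes on $\Hom(\one,\LL)[[y]]$, so this is an honest complex. The next lemma computes the action of $y'$ on it.

\begin{lemma}\label{lem:action}
Let $\zeta\in\Hom(\one,\LL)[[y]]$ be a cycle of homological degree $0$, with $\ch(q\zeta)=\sum_w\zeta_w\,w$. Then for $g\in S$,
\[ \ch\big(q\,g(y')\,\zeta\big)=\sum_w\zeta_w\,w\ot w(g)\in QW\ot S. \]
\end{lemma}

\begin{proof}
Over $Q$ we have $\Hom(\one,X\ot X'^\vee)=\bigoplus_wX_w\ot_Q(X'_w)^*$. So over $Q$ our complex splits into complexes $K_w[[y]]$, each stable under $y'$.

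Consider the functor $\Gamma_w(X,X')=X_w\ot_\KK(X'_w)^*$ on $\EC$. The complex $\Gamma_wG$ is obtained by evaluating $G$ at $(C_w,C_w)$, localizing, and projecting to the summand $Q_w$ of $C_w$ on both sides. Hence it is a resolution of $Q$. Together with Lemma~\ref{lem:resolve}, this shows that the only cohomology of $K_w$ is $H^0=Q$, identified by the coefficient of $w$ in $\ch\circ q$. The same map therefore identifies the cohomology of $K_w[[y]]$ with $Q\ot S$. The operators $y'_k$ are $Q\ot S$-linear, so it suffices to check on one generator that $y'_k$ acts as $w(y_k)$.

Write $w^{-1}(x_i)=\sum_km_{ik}x_k$. On $\Gamma_wG$ we have $\phi^l(x_i)=\sum_km_{ik}\phi^r(x_k)$ by (H3). Let $\eta\in\Gamma_wG^0$ lift $1\in Q$. Then $(\theta_i-\sum_km_{ik}\theta'_k)\eta$ is a cycle of degree $-1$, so it equals $-d\eta_i$ for some $\eta_i$. Let $t_k\in S^\star$ be dual to $y'_k$. The image of
\[ \eta+\sum_i\Big(\eta_i+\sum_km_{ik}\,\eta\ot t_k\Big)y_i \]
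in $K_w[[y]]$ is a cycle to first order in $y$. It extends to a cycle, because $K_w$ has no negative cohomology. Applying $\ch\circ q\circ y'_k$ to it gives $\sum_im_{ik}y_i=w(y_k)$.
\end{proof}

\subsection{From the full twist to the trace}

\begin{prop}\label{prop:key}
Let $g\in S^c$. For $0\le j\le c$ there are elements
\[ \pi_j\in\Hom(\one,T^{-2j})\ot S^j,\qquad\Lambda_j\in\Hom(T^{-2j},\Tr)\ot S^{c-j}, \]
whose coefficients have degrees $2j$ and $-2j$ respectively, such that $\Lambda_c\circ d=0$ and
\begin{equation}\label{eq:key}
\sum_{j=0}^c\ch(\Lambda_j\circ\pi_j)=\sum_{w\in W}w\ot w(g).
\end{equation}
\end{prop}

\begin{proof}
Since $\Hom(X,T)\simeq\Hom(X\ot\Delta_{w_0},\nabla_{w_0})$, the complex $T$ resolves an $R$-free module $H^0(T)$. Over $Q$ this module is $Q_1$, so it is killed by the $\phi_i$. Choose a curved lift of $T$.

Tensoring $C_{w_0}\to\nabla_{w_0}$ with $\nabla_{w_0}$, and using $C_{w_0}\ot\nabla_{w_0}\simeq C_{w_0}(N)$, gives a surjection $C_{w_0}(N)\to H^0(T)$. Over $Q$ its kernel is $\bigoplus_{w\ne1}Q_w$.

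The $R$-module $\Hom(\one,C_{w_0}(N))$ is free on one generator $\iota$ of degree $0$, and $C_{w_0}\ot C_{w_0}^\vee$ is a sum of shifts of $C_{w_0}$. So the cup factors as $\iota$ followed by a map $C_{w_0}(N)\to C_{w_0}\ot C_{w_0}^\vee$. Compose the latter with the canonical map to $\Tr$. By Lemma~\ref{lem:resolve}, the result factors through $H^0(T)$. We obtain maps of modules
\[ \one\xrightarrow{\ \pi\ }H^0(T)\xrightarrow{\ \Lambda\ }\Tr,\qquad\ch(\Lambda\pi)=\ch(\id_{C_{w_0}})=\sum_ww. \]

By Lemma~\ref{lem:lift} they lift to maps of curved complexes $\hat\pi\co\one\to T$ and $\hat\Lambda\co T\to\LL$. Let $\pi_j$ be the components of $\hat\pi$, and $\Lambda_j$ those of $q\circ g(y')\circ\hat\Lambda$. Setting $y=0$ shows that $\Lambda_c\circ d=0$. Lemma~\ref{lem:action}, applied to $\zeta=\hat\Lambda\hat\pi$, gives \eqref{eq:key}.
\end{proof}

\begin{defn}
For $f\in R^a$ and $g\in S^c$, let $\al_{f,g}\co T\to\one(2a-2c)[-2c]$ be the chain map $\varepsilon_f\circ\Lambda_c$.
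\end{defn}

\begin{ex}
For $W=S_2$ acting on $\OO^2$ and $g=y_1$, the right side of \eqref{eq:key} is $b_s\ot y_2+b_1\ot(y_1-y_2)$. Here $T=(\one(-2)\to B_s(-1)\to B_s(1))$. The term involving $b_1$ can only come from $T^{-2}$, and its coefficient is not divisible by $p$. The next section applies this observation to an arbitrary cell.
\end{ex}

\section{Results at good primes}\label{sec:results}

\subsection{A criterion}

In this subsection $p$ is still arbitrary.

\begin{defn}\label{def:matched}
A $p$-cell $\nu$ is \emph{matched} with a KL cell $\la$ if the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item The cell $\la$ occurs in $C_z$ only if $z\ge_p\nu$. For some $w\in\nu$, exactly one indecomposable summand of $C_w$ over $\KK$, counted with multiplicity, belongs to $\la$.
\item Every KL cell $\mu\ne\la$ which occurs in some $C_z$ with $z\le_p\nu$ has $\ab(\mu)>\ab(\la)$.
\item Every $p$-cell $\nu'>_p\nu$ has $\cb^p(\nu')>\cb^p(\nu)$.
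\end{enumerate}
\end{defn}

Put $a=\ab(\la)$ and $c=\cb(\la)$. For $g\in S^c$ and a linear form $\xi\co S^c\to\OO$, put
\[ e(\xi,g)=\sum_w\xi(w(g))\,w\in\OO W. \]
Expand this in the KL basis, and let $e_\la(\xi,g)$ be the sum of the terms indexed by $\la$.

\begin{thm}\label{thm:criterion}
Let $\nu$ be matched with $\la$. If $e_\la(\xi,g)*f\notin pR$ for some $\xi$, $g\in S^c$ and $f\in R^a$, then $\al_{f,g}$ is a $\nu$-eigenmap over $\OO$, and hence in characteristic $p$.
\end{thm}

\begin{proof}
The cells $\mu$ in (M2) form a lower set $\Omega$. Let $\HC'$ be the quotient of $\HC$ by the morphisms which, over $\KK$, factor through objects from $\Omega$. Its morphism spaces are torsion-free over $\OO$, and $\IC^p_{<\nu}$ vanishes in it. Over $\KK$, the objects $C_w$ with $w\in\nu$ become nonzero sums of shifts of the $B_z$ with $z\in\la$, and all of these appear. In particular (M1) and (M2) already give
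\begin{equation}\label{eq:match}
\cb^p(\nu)=c,\qquad\xb^p(\nu)=c-a.
\end{equation}
So $\al=\al_{f,g}$ has the right degree.

\emph{Step 1: a polynomial which factors through $\al$.} Decompose the terms of $T$ into indecomposables, and let $T_\nu$ be the sum of the summands of $T^{-2c}$ in $\nu$. By Lemma~\ref{lem:first} and (M3), every other summand $C_z$ of a term $T^{-i}$ with $i\le2c$ has $z\not\ge_p\nu$.

Apply $\xi$ to \eqref{eq:key}, and split the left side according to these summands. The contribution of a summand $C_z$ is a sum of characters of degree $0$ endomorphisms $X\to C_z\ot X\to X$. If $z\not\ge_p\nu$, then by Lemma~\ref{lem:ch} and (M1) it involves no basis element from $\la$. Let $u\co\one\to T_\nu$ be the component of $\xi(\pi_c)$. It follows that $\ch(\Lambda_cu)$ is $e_\la(\xi,g)$ plus basis elements from $\Omega$. The latter kill $f$, by (M2) and (K3). Therefore
\begin{equation}\label{eq:value}
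\al\circ u=\ch(\Lambda_cu)*f=e_\la(\xi,g)*f\notin pR.
\end{equation}

\emph{Step 2: divisibility.} Let $t\in\OO$, possibly zero. Suppose that $\al\ot C_w$ is divisible by $t$ in $K^b(\HC')$ for all $w\in\nu$. We claim that $t$ is a unit.

For $z\not\ge_p\nu$ we have $\Hom_{\HC'}(T_\nu,C_z)=\Hom_{\HC'}(\one,C_z\ot T_\nu^\vee)=0$, since $C_z\ot T_\nu^\vee\in\IC^p_{<\nu}$. So the inclusion $T_\nu[-2c]\to T$ is a chain map in $\HC'$. Under adjunction, its composite with $\al$ factors through $\al\ot T_\nu^\vee$. Hence $\al|_{T_\nu}$ is divisible by $t$ in $\HC'$. By (M2) and (K1), the degree $2a$ part of $\End_{\HC'}(\one)$ is exactly $R^a$. So $\al\circ u\in tR$, and the claim follows from \eqref{eq:value}. The mirror image of this argument proves the same claim for $C_w\ot\al$.

\emph{Step 3: invertibility.} Let $\HC'_\nu\subset\HC'$ be the full subcategory of sums of shifts of the $C_w$ with $w\in\nu$. Consider the $\OO$-module of degree $0$ natural transformations
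\[ T(2c-2a)[2c]\ot(-)\longrightarrow\id \]
of functors from $\HC'_\nu$ to $K^b(\HC')$. By Proposition~\ref{prop:triangular} it is finitely generated and torsion-free. Over $\KK$, such a transformation is zero or invertible on each $B_z$. By Lemma~\ref{lem:connected} and naturality, it vanishes if it vanishes on a single $B_z$. So the module has rank at most one.

By Step 2, $\al\ot(-)$ is a generator. So is $(-)\ot\al$, once we use (H6) to move $T$ to the left. The two therefore differ by a unit. Now consider the class of objects $B\in\HC'_\nu$ for which $\al\ot B$ is divisible by $p$, and the class for which it is invertible. Both are closed under summands and under tensoring on the right. By what we just proved, both are also closed under tensoring on the left. So each class contains all of the $C_w$ with $w\in\nu$, or none of them.

The first class contains none, by Step 2. For $w$ as in (M1) we have $\End^0_{\HC'}(C_w)=\OO$, so this $C_w$ lies in the second class. Hence $\al\ot C_w$ is invertible in $K^b(\HC')$ for all $w\in\nu$. Since $\End^0(C_w)$ is local and $C_w\ne0$ in $\HC'$, it is already invertible modulo $\IC^p_{<\nu}$.
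\end{proof}

\subsection{Lattices of polynomials}

Now let $p$ be good. In the classical types take $V=\OO^n$, with $W$ acting by permutations or signed permutations. In the exceptional types take $V$ to be the root lattice tensored with $\OO$.

\begin{lemma}\label{lem:saturated}
Let $U$ be $R^j$ or $S^j$ with the action $*$, or the dual of one of these. For every KL cell $\la$, the submodule $I_{\le\la}U$ is saturated in $U$, that is, the quotient is torsion-free.
\end{lemma}

\begin{proof}
We first find a parabolic subgroup $S_n\subset W$ of index prime to $p$, and a basis of $V$ such that $S_n$ permutes $n$ of its vectors and fixes the others. This is clear in the classical types, and if $p\nmid|W|$ we take $n=1$. The remaining cases are $E_6$ with $p=5$, $E_7$ with $p=5,7$, and $E_8$ with $p=7$. Here $p^2\nmid|W|$, and there is a parabolic subsystem $A_{p-1}$ contained in a root subsystem $A_p$. The lattice $A_p$ is unimodular over $\OO$, so it is an orthogonal summand of $V$. In the usual coordinates it has the basis $e_i-e_{p+1}$, which $S_p$ permutes.

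Since the index is a unit, $U$ is a summand of the module induced from its restriction to $S_n$. The stabilizers of monomials are Young subgroups. So $U$ is a summand of a sum of modules
\[ \OO W\ot_{\OO W_J}\sgn=\OO W\Big/\sum_{s\in J}\OO Wb_s. \]
Such a module has a basis consisting of the $b_z$ with no right descent in $J$, and the other $b_z$ map to zero. Its submodule obtained by applying $I_{\le\la}$ is spanned by part of this basis, so it is saturated. This property passes to sums and summands.
\end{proof}

\begin{prop}\label{prop:nonzero}
If $\la$ is not exceptional, then $e_\la(\xi,g)*f\notin pR$ for some $\xi$, $g$ and $f$.
\end{prop}

\begin{proof}
By (K2), the coefficient of $b_z$ in $e(\xi,g)$ is $\pm\xi\big(w_0(b_{w_0z}*g)\big)$. By (K3), $I_{<w_0\la}*S^c=0$ and $I_{\le w_0\la}*S^c\ne0$. The latter submodule is saturated, so it is not contained in $pS^c$. Hence we can choose $\xi$ and $g$ so that $e_\la=e_\la(\xi,g)$ is nonzero modulo $p$.

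The element $e(\xi,g)$ is a matrix coefficient of $S^c$, so it lies in the blocks of $\KK W$ belonging to the constituents of $S^c$. By (K1) and (K3), these constituents are $E=E_\la$ and members of families $\mathcal F_\mu$ with $\mu\not\ge\la$. The block of such a member lies in $I_{\le\mu}\ot\KK$, and contributes nothing to $e_\la$. So in the decomposition (K4), $e_\la$ lies in $E_\OO\ot E'_\OO$.

Let $U=R^a$ with the action $*$. By (K3), $I_{<\la}$ kills $U$. Since $\la$ is not exceptional, $E$ is the only member of $\mathcal F_\la$ in $U\ot\KK$, and it appears once. So the action map
\[ E_\OO\ot E'_\OO\to\End(U)=U\ot U^* \]
has the form $t\cdot i\ot i'$. Here $t\in\OO$ is nonzero, and $i\co E_\OO\to U$ and $i'\co E'_\OO\to U^*$ are equivariant embeddings not divisible by $p$.

It follows that $I_{\le\la}U=t\,i(E_\OO)$. By Lemma~\ref{lem:saturated}, $t$ is a unit and $i$ is injective modulo $p$. The ideal $I_{\le\la}$ is stable under $w\mapsto w^{-1}$, so the same lemma for $U^*$ shows that $i'$ is injective modulo $p$. Thus the action map is injective modulo $p$, and $e_\la$ acts nontrivially on $U/pU$.
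\end{proof}

By Proposition~\ref{prop:cells} and (K1), every cell is matched with itself: for (M1), take $w$ of minimal length in the cell. So Theorem~\ref{thm:criterion}, Proposition~\ref{prop:nonzero} and Lemma~\ref{lem:real} give an eigenmap for every cell which is not exceptional.

\subsection{The exceptional cells}

The obstruction for the remaining cells comes from the sign twist in (H6).

\begin{prop}\label{prop:parity}
Let $W$ have type $E_7$ or $E_8$, and work over a field of odd characteristic $p$. If a $p$-cell $\nu$ has an eigenmap, then $\xb^p(\nu)\equiv N\pmod2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:real} we may assume that the realization is spanned by the roots, so $w_0=-1$. Up to isomorphism, $\Phi$ then fixes the Bott--Samelson objects, and multiplies a diagram of degree $k$ with $n$ incoming and $m$ outgoing strands by $(-1)^{(k+m-n)/2}$.

Let $\al\co\one(2x)[2c]\to\FT$ be an eigenmap. Take for $\FT$ the tensor product of $2N$ complexes $B_s\to\one(1)$, which is fixed by $\Phi$. Then $\al$ is a sum of diagrams of degree $2c-2x$ with $2N-2c$ outgoing strands. So $\Phi(\al)=(-1)^{N-x}\al$.

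Write $\sigma_X\co\FT\ot X\to X\ot\FT$ for the second isomorphism in (H6). Naturality of the first one gives
\begin{equation}\label{eq:sign}
\HT\ot\al=\kappa\,(-1)^{N-x}\,\sigma_{\HT}\circ(\al\ot\HT).
\end{equation}
Here $\kappa$ is a degree $0$ automorphism of the invertible complex $\HT\ot\FT$. So it is a scalar, and it does not depend on $\al$ or $\nu$.

Work modulo $\IC^p_{<\nu}$. For complexes $B$ built from $\nu$, define a natural endomorphism
\[ \rho_B=(\al\ot B)^{-1}\circ\sigma_B^{-1}\circ(B\ot\al). \]
On $C_w$ it is a scalar plus a nilpotent map. By Lemma~\ref{lem:connected} the scalar does not depend on $w\in\nu$. It is nonzero: for $B'=C_w^\vee\ot C_w$ the map $\al\ot B'$ is invertible, so $\rho_{C_w}\ot B'$ is an automorphism of a nonzero object.

By \eqref{eq:sign} and the compatibility of $\sigma$ with tensor products,
\[ \rho_{\HT\ot C_w}=\kappa\,(-1)^{N-x}\,\HT\ot\rho_{C_w}. \]
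Since $\HT\ot C_w$ is a shift of some $C_{w'}$ with $w'\in\nu$, we get $\kappa(-1)^{N-x}=1$. The cell $\{1\}$ has an eigenmap with $x=N$, namely the inclusion of the last term of $\FT$. So $\kappa=1$, and the result follows.
\end{proof}

In type $E_7$ we have $N=63$, and the exceptional cell has $\ab=\cb=11$. In type $E_8$ we have $N=120$, and the exceptional cells have $\{\ab,\cb\}=\{11,26\}$. In each case $\xb\not\equiv N\pmod 2$. This completes the proof of Theorem~\ref{thm:main}.

The eigenvalues of the full twist on $\HB$ do not depend on a choice of basis. So for every prime $p$, some $p$-cell has $\xb^p\not\equiv N\pmod2$. This proves Theorem~\ref{thm:bad}(3).

\section{Bad primes}\label{sec:bad}

Let $(W,p)$ be as in Theorem~\ref{thm:bad}(1). Let $J$ be the set of simple reflections with short roots, so that $W_J$ has type $A$. The feature we use is that $\langle\al_s^\vee,\al_t\rangle\equiv0\pmod p$ whenever $s\in J$ and $t\notin J$.

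\subsection{Cells in the short parabolic subgroup}

Let $h$ and $h_J$ be the Coxeter numbers of $W$ and $W_J$. The ratio $k=h/h_J$ equals $n$, $2$, $4$, $3$ in types $B_n$, $C_n$, $F_4$, $G_2$ respectively. Let $m$ be the number of simple reflections outside $J$. The following proves Theorem~\ref{thm:bad}(1).

\begin{prop}\label{prop:short}
Let $\nu$ be a KL cell of $W_J$, with invariants $\cb_J$ and $\xb_J$. Then $\nu$ is a $p$-cell of $W$, it has an eigenmap, and
\[ \cb^p(\nu)=k\,\cb_J+\tfrac12hm,\qquad\xb^p(\nu)=k\,\xb_J+\tfrac12hm. \]
\end{prop}

\begin{proof}
Work over $\FF_p$. The quotient of $V$ by the roots $\al_t$, $t\notin J$, is a realization of $W_J$. There is a monoidal functor to its Hecke category which kills every diagram containing a color $t\notin J$. Indeed, the only defining relation which involves $t$ without having $t$ on its boundary is the one equating the barbell with $\al_t$.

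This functor sends $C_w$ to the corresponding indecomposable object if $w\in W_J$, and to zero otherwise. So $W\setminus W_J$ is a lower set for $\le_p$, and the $p$-cells of $W$ inside $W_J$ are the $p$-cells of $W_J$. By Theorem~\ref{thm:main} these are KL cells, and $\nu$ has an eigenmap $\al_J$ for the full twist $\FT_J$ of $W_J$.

The complex $\FT$ is the $h$-th power of the Rouquier complex of a Coxeter element, and likewise for $\FT_J$. For each factor $\Delta_t$ with $t\notin J$, consider the inclusion $\one(1)[1]\to\Delta_t$ of its last term. Together these give a chain map
\[ \gamma\co\FT_J^{\ot k}(hm)[hm]\to\FT, \]
whose cone is built from objects $C_z$ with $z\notin W_J$. For $w\in\nu$, the complex $\Cone(\gamma)\ot C_w$ is therefore built from $\IC^p_{<\nu}$. Hence $\gamma\circ\al_J^{\ot k}$ is a $\nu$-eigenmap, and its degree gives the stated formulas.
\end{proof}

\begin{ex}
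For the longest element of $W_J$, the pair $(\xb^p,\cb^p)$ is $(0,2)$ in type $C_2$, $(-3,3)$ in type $C_3$, and $(-8,4)$ in type $C_4$. The first is computed in \cite{EJ}. The homological degrees in the other two confirm predictions made in \cite[\S4]{EJ}.
\end{ex}

\subsection{Types $C_2$ and $G_2$}

It remains to prove Theorem~\ref{thm:bad}(2). The four $p$-cells are listed in Example~\ref{ex:C2}. The cells $\{1\}$ and $\{s\}$ have eigenmaps by Proposition~\ref{prop:short}, with $\cb^p$ equal to $N$ and $p$ respectively.

For $\{w_0\}$, take the counit $C_{w_0}(N)\to\one(2N)$ of the Frobenius algebra object $C_{w_0}$. As in the proof of Proposition~\ref{prop:key}, it factors through $H^0(T)$, so it defines a chain map $T\to\one(2N)$. After tensoring with $C_{w_0}$ it becomes a surjective endomorphism of $C_{w_0}(2N)$, hence an isomorphism.

Finally let $\la=\la_{\mathrm{big}}$ and $\nu=\la\setminus\{s\}$, so $a=c=1$. Conditions (M1) and (M2) are immediate, with $w=t$. Then $\cb^p(\nu)=1$ by \eqref{eq:match}, and (M3) follows. The element $e(\xi,g)$ lies in $I_{\le\la}$, and $b_{w_0}*V=0$, so $e_\la(\xi,g)*f=e(\xi,g)*f$. By Theorem~\ref{thm:criterion}, we need only check that the operator \eqref{eq:alt} is nonzero modulo $p$ on $V\ot V^*=\End(V)$.

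Over $\KK$, the sign-isotypic part of $\End(V)$ is spanned by $j=st-ts$, and
\[ j(f)=\langle\al_s^\vee,f\rangle\,\al_t-p\,\langle\al_t^\vee,f\rangle\,\al_s. \]
This is nonzero modulo $p$ by Demazure surjectivity. For $X\in\End(V)$ we have
\[ \sum_w(-1)^{\ell(w)}\,wXw^{-1}=\frac{|W|}{\tr(j^2)}\,\tr(Xj)\,j. \]
The constant is $8/(-8)$ in type $C_2$ and $12/(-6)$ in type $G_2$. It is a unit for $p=2$ and $p=3$ respectively. So $\nu$ has an eigenmap, and the proof of Theorem~\ref{thm:bad} is complete.

\begin{thebibliography}{99}

\bibitem{ARV} P. Achar, S. Riche and C. Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. 72 (2020).

\bibitem{BV} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985).

\bibitem{BPW} A. Beliakova, K. Putyra and S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019).

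\bibitem{Car} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{Cat} N. Cataltepe, \emph{Recursive relations for categorified Young symmetrizers in type $\mathbb B$}, arXiv:2611.27120.

\bibitem{dGE} W. de Graaf and A. Elashvili, \emph{Induced nilpotent orbits of the simple Lie algebras of exceptional type}, Georgian Math. J. 16 (2009).

\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{EH1} B. Elias and M. Hogancamp, \emph{Categorical diagonalization}, arXiv:1707.04349.

\bibitem{EH2} B. Elias and M. Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem{EH3} B. Elias and M. Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.

\bibitem{EJ} B. Elias and L. T. Jensen, \emph{Categorical diagonalization and $p$-cells}, with an appendix by J. Gibson, arXiv:2111.12190.

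\bibitem{EMTW} B. Elias, S. Makisumi, U. Thiel and G. Williamson, \emph{Introduction to Soergel bimodules}, Springer, 2020.

\bibitem{EW1} B. Elias and G. Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem{EW2} B. Elias and G. Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016).

\bibitem{EW3} B. Elias and G. Williamson, \emph{Localized calculus for the Hecke category}, Ann. Math. Blaise Pascal 30 (2023).

\bibitem{G1} M. Geck, \emph{Hecke algebras of finite type are cellular}, Invent. Math. 169 (2007).

\bibitem{G2} M. Geck, \emph{On the Kazhdan--Lusztig order on cells and families}, Comment. Math. Helv. 87 (2012).

\bibitem{GI} M. Geck and L. Iancu, \emph{Ordering Lusztig's families in type $B_n$}, J. Algebraic Combin. 38 (2013).

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

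\bibitem{GH} E. Gorsky and M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).

\bibitem{GJ} J. Guilhot and N. Jacon, \emph{Ordering families using Lusztig's symbols in type $B$: the integer case}, J. Algebraic Combin. 41 (2015).

\bibitem{Jen} L. T. Jensen, \emph{The ABC of $p$-cells}, Selecta Math. 26 (2020).

\bibitem{JW} L. T. Jensen and G. Williamson, \emph{The $p$-canonical basis for Hecke algebras}, Contemp. Math. 683 (2017).

\bibitem{KM} T. Kildetoft and V. Mazorchuk, \emph{Special modules over positively based algebras}, Doc. Math. 21 (2016).

\bibitem{LW} N. Libedinsky and G. Williamson, \emph{Standard objects in $2$-braid groups}, Proc. Lond. Math. Soc. 109 (2014).

\bibitem{L1} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, 1984.

\bibitem{L2} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, 2003.

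\bibitem{Mat} A. Mathas, \emph{On the left cell representations of Iwahori--Hecke algebras of finite Coxeter groups}, J. London Math. Soc. 54 (1996).

\bibitem{MM} V. Mazorchuk and V. Miemietz, \emph{Cell $2$-representations of finitary $2$-categories}, Compos. Math. 147 (2011).

\bibitem{MRT} V. Miemietz, M. Roth and D. Tubbenhauer, \emph{The subregular and submaximal $p$-cells}, arXiv:2608.19798.

\bibitem{Pol} A. Polishchuk, \emph{Lefschetz type formulas for dg-categories}, Selecta Math. 20 (2014).

\bibitem{Shi} K. Shimizu, \emph{Integrals for finite tensor categories}, Algebr. Represent. Theory 22 (2019).

\bibitem{Shk} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\end{thebibliography}

\end{document}
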